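\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathfrak{I}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lin}{\textsc{lin}}
\newcommand{\qs}{\textsc{qs}}
\newcommand{\iso}{\textsc{iso}_0}
\newcommand{\fin}{\textsc{fin}}

\title{A Short Proof of the Classification of\\
Axiomatizable First-Order Gödel Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each closed set $V\subseteq[0,1]$ containing $0$ and $1$ determines a
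first-order Gödel logic $\G_V$. Baaz, Preining and Zach proved that $\G_V$ is
recursively enumerable in exactly three cases: $V$ is finite, $V$ is
uncountable and $0$ is isolated in it, or $0$ has no countable neighborhood in
$V$. They also gave a complete calculus for each case. We give a short,
self-contained proof of this theorem, including strong completeness of the
calculi. The negative cases all follow from the evaluation of one formula,
which shows in addition that each of these logics is $\Pi_2$-hard. The positive
cases follow by embedding a Lindenbaum chain directly into~$V$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In a Gödel logic, formulas take their values in a closed set $V$ of reals
between $0$ and $1$. Conjunction and the universal quantifier form greatest
lower bounds, and disjunction and the existential quantifier form least upper
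bounds. A conditional has value $1$ unless its antecedent has a greater value
than its consequent, in which case it inherits the value of the consequent.
Whether the valid formulas can be axiomatized depends on $V$, and Baaz,
Preining and Zach~\cite{BPZ} determined exactly how. Our aim is to give a
simpler proof of their theorem.

The role of countability can be seen in a single formula. If $R$ takes only the
values $0$ and $1$, then
\[
  \exists x\exists y\,\bigl(R(x,y)\land(P(y)\to P(x))\bigr)
\]
can have a value below $1$ only if $P$ maps $R$ into the strict order of $V$.
In an infinite $V$ this can be arranged when $R$ is a finite linear order. In a
countable $V$ it is impossible when $R$ is the order of the rationals. So over
a countably infinite $V$, validity tells us whether a recursive enumeration of
rationals stops after finitely many steps or exhausts $\Q$, and this is a
$\Pi_2$-complete question. An uncountable $V$, on the other hand, has room for
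every countable chain, and hence for the countermodels produced by a Henkin
construction.

\subsection{History of the problem}

The propositional logics go back to Gödel~\cite{Goedel} and
Dummett~\cite{Dummett}. The first-order logic of $[0,1]$ was axiomatized by
Horn~\cite{Horn} and by Takeuti and Titani~\cite{TT}, and Takano~\cite{Takano}
gave a short proof of strong completeness. Baaz, Leitsch and Zach~\cite{BLZ}
showed that the logic of $\{0\}\cup\{1/k:k\ge1\}$ is not recursively enumerable
(r.e.). Hájek~\cite{Hajek05} proved that it is not arithmetical, and Aguilera,
Bydžovský and Fernández-Duque~\cite{ABF} that it is $\Pi^1_1$-complete. Hájek
also proved that the logic of $\{1\}\cup\{1-1/k:k\ge1\}$ is $\Pi_2$-complete.

The general classification is due to~\cite{BPZ}; see also the
survey~\cite{BP}. We know of no essentially different proof of it. Its negative
part consists of two reductions from Trakhtenbrot's theorem. Each axiomatizes a
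hierarchy of levels, in which every nonempty level interpolates new truth
values between those of the earlier levels, and relativizes a classical
sentence to a set of indices that is thereby forced to be finite. Its positive
part starts from Takano's theorem for $[0,1]$. Countermodels are then moved to
other sets by means of a Löwenheim--Skolem theorem, a truncation lemma, the
Cantor--Bendixson theorem and an embedding through the Cantor set, with a
further transformation when $0$ is isolated.

\subsection{Overview of the results}

We prove the following theorem. The notation is explained in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $V$ be a Gödel set, and let $\cA$ be the calculus
\begin{enumerate}
\item $\HH_n$, if $V$ has exactly $n$ elements;
\item $\HH_0$, if $V$ is uncountable and $0$ is isolated in $V$;
\item $\HH$, if every neighborhood of $0$ in $V$ is uncountable.
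\end{enumerate}
In each of these cases, $\Gamma\vdash_\cA A$, $\Gamma\models_V A$ and
$\Gamma\Vdash_V A$ are equivalent for all sets $\Gamma$ of sentences and all
formulas $A$. In particular, $\G_V$ is r.e. In every other case $\G_V$ is
$\Pi_2$-hard, and hence not r.e.
\end{theorem}

The other cases are that $V$ is countably infinite
(Section~\ref{sec:countable}), and that $0$ is not isolated but has a countable
neighborhood (Section~\ref{sec:small}). Cases (3), (2) and (1) are treated in
Sections~\ref{sec:large}, \ref{sec:isolated} and~\ref{sec:finite}. The
$\Pi_2$ lower bound strengthens the statement in~\cite{BPZ}.

There are two simplifications. First, we do not construct a dense order inside
the logic. The order of $\Q$ is computable, so it is already present on the
numerals of any model of Robinson arithmetic, and it suffices to ask that $P$
respect it (Lemma~\ref{lem:key}). This removes the levels, the relativization
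and the need to control nonstandard elements. Second, we map the Lindenbaum
chain straight into $V$ (Lemma~\ref{lem:embed}), which removes all the steps
that transfer countermodels from $[0,1]$.

Several ingredients are borrowed. From~\cite{BPZ} we take the use of double
negation to obtain classical formulas, the observation that a countable Gödel
set has no dense suborder, and the idea of using a parameter to repeat a
configuration arbitrarily close to $0$. Arithmetic is also interpreted in Gödel
logics in~\cite{Hajek05,ABF}. Lemma~\ref{lem:chain} is Takano's
construction~\cite{Takano}, with existential witnesses added as is usual for
constant domains~\cite{Goernemann}. Embedding a countable chain in a dense one
is the standard step in completeness proofs for $[0,1]$; see~\cite{Horn} and
\cite[Section~5.3]{Hajek98}. Lemma~\ref{lem:D} is a form of the classical
argument on condensation points. No result about Gödel logics is assumed. Apart
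from elementary properties of intuitionistic logic, we quote only the textbook
Facts~\ref{fact:cantor}, \ref{fact:robinson} and~\ref{fact:inf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and semantics}

We work in a countable, effectively given first-order language with
$\land,\lor,\to,\bot,\forall,\exists$ and no built-in equality. We write
$\neg A$ for $A\to\bot$ and $\top$ for $\neg\bot$. For the negative results we
assume that the language contains a constant $0$, a unary function symbol $s$,
binary function symbols $+$ and $\times$, and binary predicate symbols
$\approx$ and $P$.

\begin{definition}
A \emph{Gödel set} is a closed subset $V$ of $[0,1]$ with $0,1\in V$. An
\emph{interpretation} $\I$ into $V$ has a nonempty universe $U$, interprets
variables and function symbols as usual, and assigns a map $U^k\to V$ to each
$k$-ary predicate symbol. Values $\I(A)\in V$ are computed by reading $\bot$ as
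$0$, $\land$ as $\min$, $\lor$ as $\max$, $\forall$ and $\exists$ as $\inf$ and
$\sup$ over $U$, and
\[
  \I(A\to B)=\begin{cases}1&\text{if }\I(A)\le\I(B),\\
                          \I(B)&\text{otherwise.}\end{cases}
\]
We write $\Gamma\models_V A$ if $\inf_{B\in\Gamma}\I(B)\le\I(A)$ for all $\I$
into $V$. We write $\Gamma\Vdash_V A$ if every $\I$ into $V$ that gives all of
$\Gamma$ the value $1$ gives $A$ the value $1$. The logic $\G_V$ is the set of
\emph{valid} formulas, those with $\emptyset\models_V A$.
\end{definition}

Note that $\I(\neg\neg A)$ is $1$ if $\I(A)>0$, and is $0$ otherwise. Let
$A^\circ$ result from $A$ by putting $\neg\neg$ before each atom. Let
$\I^\circ$ be the classical structure with the universe and functions of $\I$
in which an atom is true when its value in $\I$ is positive. On $\{0,1\}$ all
the operations above are the classical ones. Hence $\I(A^\circ)$ is $1$ if $A$
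is true in $\I^\circ$, and is $0$ otherwise.

\subsection{Axioms and deduction systems}

Let $\IL$ be a Hilbert calculus for intuitionistic predicate logic, such as the
one in~\cite{BPZ}. Consider the schemas
\begin{align*}
  \lin\quad & (A\to B)\lor(B\to A),\\
  \qs\quad & \forall x(C\lor A(x))\to C\lor\forall xA(x)
             \qquad(x\text{ not free in }C),\\
  \iso\quad & \forall x\neg\neg A(x)\to\neg\neg\forall xA(x),\\
  \fin(n)\quad & (\top\to A_1)\lor(A_1\to A_2)\lor\dots\lor(A_{n-1}\to\bot).
\end{align*}
The calculi of~\cite{BPZ} are $\HH=\IL+\lin+\qs$, $\HH_0=\HH+\iso$, and
$\HH_n=\HH+\fin(n)$ for $n\ge2$. Like any extension of $\IL$ by schemas, they
satisfy the deduction theorem for sentences, are conservatively extended by new
constants, and allow generalization on a constant that does not occur in the
hypotheses.

\begin{lemma}[Soundness]\label{lem:sound}
In cases (1)--(3) of Theorem~\ref{thm:main}, $\Gamma\vdash_\cA A$ implies
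$\Gamma\models_V A$, and this implies $\Gamma\Vdash_V A$.
\end{lemma}

\begin{proof}
Since $V$ is a complete Heyting algebra, the axioms of $\IL$ are valid and its
rules preserve validity. The schema $\lin$ is valid because $V$ is a chain, and
$\qs$ because $\inf_u\max(c,a_u)=\max(c,\inf_u a_u)$. The schema $\iso$ fails
just when a family of positive values has infimum $0$, so it is valid iff $0$
is isolated. The schema $\fin(n)$ fails just when
$1>\I(A_1)>\dots>\I(A_{n-1})>0$, so it is valid iff $V$ has at most $n$
elements. Thus all theorems of $\cA$ are valid.

If $\Gamma\vdash_\cA A$, then $G\to A$ is a theorem for some finite conjunction
$G$ of members of $\Gamma$, so $\I(G)\le\I(A)$ for all $\I$. This gives the
first implication, and the second is immediate.
\end{proof}

For the positive part of Theorem~\ref{thm:main} it therefore remains to show
that $\Gamma\nvdash_\cA A$ implies $\Gamma\nVdash_V A$. Since $\Gamma$ consists
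of sentences, we may replace $A$ by its universal closure and assume that it is
a sentence too.

\section{Topology and Order}

\subsection{Countable and uncountable sets}

\begin{lemma}\label{lem:Q}
If $X\subseteq[0,1]$ is closed and $p\colon\Q\to X$ is strictly increasing,
then $X$ is uncountable.
\end{lemma}

\begin{proof}
The map $r\mapsto\sup\{p(q):q<r\}$ sends $\R$ into $X$. It is strictly
increasing, because there are two rationals between any two reals.
\end{proof}

\begin{lemma}\label{lem:D}
An uncountable Gödel set $V$ has a nonempty countable subset $D\subseteq(0,1)$
each of whose points is a limit of $D$ from both sides. If every neighborhood
of $0$ in $V$ is uncountable, we can also have $\inf D=0$.
\end{lemma}

\begin{proof}
For $r\in\Q$, let $J_r$ be the set of reals $x$ such that only countably many
points of $V$ lie between $r$ and $x$. This is an interval containing $r$. It
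is a countable union of intervals $[r,x]$ and $[x,r]$ with $x\in J_r$, so
$V\cap J_r$ is countable. Hence $K=V\setminus\bigcup_r J_r$ contains all but
countably many points of $V$.

Between a point of $K$ and any rational there are uncountably many points of
$V$, and so there are further points of $K$. Thus each point of $K$ is a limit
of $K$ from both sides, and in particular $K\subseteq(0,1)$. If every
neighborhood of $0$ in $V$ is uncountable, then each of them meets $K$, so
$\inf K=0$. Now form $D$ by choosing a point of $K$ from each open interval
with rational endpoints that meets $K$. Every open interval that meets $K$ then
meets $D$, so $D$ has the required properties.
\end{proof}

\subsection{Embedding countable chains}

\begin{fact}[Cantor; see {\cite[Chapter~2]{Rosenstein}}]\label{fact:cantor}
Any two countable dense linear orders with distinct least and greatest elements
are isomorphic.
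\end{fact}

\begin{lemma}\label{lem:embed}
Let $V$ be an uncountable Gödel set, and $L$ a countable chain with least
element $0$ and greatest element $1\ne0$. There is a strictly increasing
$h\colon L\to V$ with $h(0)=0$ and $h(1)=1$ such that, for nonempty
$X\subseteq L$,
\begin{enumerate}
\item $h(\sup X)=\sup h(X)$ if $\sup X$ exists in $L$ and is not $1$;
\item $h(\inf X)=\inf h(X)$ if $\inf X$ exists in $L$ and is not $0$.
\end{enumerate}
If every neighborhood of $0$ in $V$ is uncountable, (2) also holds when
$\inf X=0$.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:D}. Extend $L$ to $L'$ by inserting a copy of $\Q$
between any two adjacent elements. Both $L'$ and $D\cup\{0,1\}$ are countable
dense orders with endpoints, so there is an isomorphism
$h\colon L'\to D\cup\{0,1\}$. We show that its restriction to $L$ works.

Let $a=\sup X\ne1$. If $a\in X$, there is nothing to prove. Otherwise $a\ne0$
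and $a$ has no immediate predecessor in $L$, so no copy of $\Q$ was inserted
immediately below $a$. Hence every element of $L'$ below $a$ lies below an
element of $L$ below $a$, and so below an element of $X$. It follows that
\[
  \sup h(X)=\sup\{d\in D:d<h(a)\}=h(a),
\]
as $h(a)\in D$ is a limit of $D$ from the left. The argument for infima is
symmetric. It applies to $a=0$ as well when $0$ is a limit of $D$ from the
right.
\end{proof}

\section{Countable Gödel sets}\label{sec:countable}

Let $T$ be the conjunction of the finitely many axioms of Robinson arithmetic,
including the equality axioms, written with $\approx$ for equality. It is true
in the standard model $\N$. We write $\bar n$ for the numeral of $n$, and $W_e$
for the $e$-th r.e.\ subset of $\N$.

\begin{fact}[$\Sigma_1$-completeness; see {\cite[Chapter~I]{HP}}]
\label{fact:robinson}
Every r.e.\ relation $S\subseteq\N^3$ is defined in $\N$ by an arithmetical
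formula $\sigma$ such that, for all $(e,m,n)\in S$, the sentence
$\sigma(\bar e,\bar m,\bar n)$ is true in every classical model of $T$.
\end{fact}

\begin{fact}[see {\cite[Chapter~IV]{Soare}}]\label{fact:inf}
The set $\{e:W_e\text{ is infinite}\}$ is $\Pi_2$-complete under many-one
reductions. In particular, it is not r.e.
\end{fact}

Fix a computable enumeration $q_0,q_1,\dots$ of $\Q$ without repetitions. Take
$\sigma$ as in Fact~\ref{fact:robinson} for the r.e.\ relation
\[
  S=\{(e,m,n): q_m<q_n\text{ and }m,n\le k\text{ for some }k\in W_e\},
\]
and put
\[
  C_e(z)\;\equiv\;\exists x\exists y\,
  \bigl(\sigma^\circ(\bar e,x,y)\land(P(z,y)\to P(z,x))\bigr).
\]
The parameter $z$ will matter only in Section~\ref{sec:small}.

\begin{lemma}\label{lem:key}
Let $V$ be an infinite Gödel set.
\begin{enumerate}
\item Suppose $W_e$ is infinite. If $\I$ is an interpretation into $V$ with
  $\I(T^\circ)=1$ and $\I(\forall zC_e(z))<w\le1$, then $V\cap[0,w]$ is
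  uncountable.
\item Suppose $W_e$ is finite. Then there is an $\I$ into $V$ with
  $\I(T^\circ)=1$ and $\I(\forall zC_e(z))<1$. If $0$ is not isolated in $V$,
  there is one with $\I(T^\circ)=1$ and $\I(\forall zC_e(z))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $u$ with $\I(C_e(u))<w$, and define $p\colon\Q\to V$ by
$p(q_m)=\I(P(u,\bar m))$. Suppose $q_m<q_n$. Then $(e,m,n)\in S$ because $W_e$
is infinite. As $\I^\circ$ is a model of $T$, the sentence
$\sigma^\circ(\bar e,\bar m,\bar n)$ has value $1$. Therefore
\[
  \I\bigl(P(u,\bar n)\to P(u,\bar m)\bigr)\le\I(C_e(u))<w\le1,
\]
which means that $p(q_m)<p(q_n)$ and $p(q_m)<w$. Since $\Q$ has no greatest
element, $p$ is a strictly increasing map into $V\cap[0,w]$. Now apply
Lemma~\ref{lem:Q}.

(2) Let $k$ be an upper bound for $W_e$. Take the universe $\N$ with the
standard arithmetical operations, and let $\approx$ be identity with values $0$
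and $1$. Then $\I(T^\circ)=1$. For each $u\in\N$, give $P(u,0),\dots,P(u,k)$
values in $V\setminus\{1\}$ that are ordered in the same way as
$q_0,\dots,q_k$. If $0$ is not isolated, choose these values below $1/(u+1)$.
Give all other atoms the value $0$.

At $x=m$, $y=n$, the conjunction in $C_e(u)$ has value $0$ if
$(e,m,n)\notin S$. If $(e,m,n)\in S$, then $m,n\le k$ and $q_m<q_n$, so it has
value $\I(P(u,m))$. Thus
\[
  \I(C_e(u))\le\max_{m\le k}\I(P(u,m)).
\]
This is less than $1$, and less than $1/(u+1)$ if $0$ is not isolated. Taking
the infimum over $u$ gives both claims.
\end{proof}

\begin{theorem}\label{thm:countable}
If $V$ is countably infinite, then $\G_V$ is $\Pi_2$-hard.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:inf} it suffices to show that $T^\circ\to\forall zC_e(z)$ is
valid iff $W_e$ is infinite. If $W_e$ is finite, Lemma~\ref{lem:key}(2) gives a
countermodel. If $W_e$ is infinite, then in any interpretation either $T^\circ$
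has value $0$, or it has value $1$ and so does $\forall zC_e(z)$, by
Lemma~\ref{lem:key}(1) with $w=1$.
\end{proof}

\section{Uncountable Gödel sets}

\subsection{Countermodels in countable chains}

In this subsection $\cA$ is any of $\HH$, $\HH_0$, $\HH_n$, and $\Gamma$ and
$A$ are a set of sentences and a sentence with $\Gamma\nvdash_\cA A$. Add
countably many new constants to the language, and let $U$ be the set of closed
terms.

\begin{lemma}\label{lem:chain}
There are a countable chain $L$ with endpoints $0<1$ and a map $B\mapsto|B|$
from the sentences of the extended language onto $L$ such that:
\begin{enumerate}
\item $|A|<1$, and $|B|=1$ whenever $\Gamma\vdash_\cA B$;
\item $\bot,\land,\lor,\to$ are evaluated in $L$ by the Gödel truth functions;
\item $|\forall xB(x)|=\inf_{t\in U}|B(t)|$ and
      $|\exists xB(x)|=\sup_{t\in U}|B(t)|$;
\item if $|\exists xB(x)|=1$, then $|B(t)|=1$ for some $t\in U$.
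\end{enumerate}
\end{lemma}

\begin{proof}
Write $G\Rightarrow E$ for $\Gamma\vdash_\cA G\to E$, and list the sentences as
$F_0,F_1,\dots$. We define sentences $G_k,E_k$ with $G_k\nRightarrow E_k$,
starting from $G_0=\top$ and $E_0=A$. At stage $k$, let $c$ be a new constant
that does not occur in $G_k$, $E_k$ or $F_k$.

\emph{Case 1: $G_k\land F_k\nRightarrow E_k$.} Put $E_{k+1}=E_k$ and
$G_{k+1}=G_k\land F_k$, with the further conjunct $B(c)$ if $F_k$ is
$\exists xB(x)$. This conjunct does no harm: from
$G_k\land F_k\land B(c)\Rightarrow E_k$, generalization on $c$ would give
$G_k\land F_k\Rightarrow E_k$.

\emph{Case 2: $G_k\land F_k\Rightarrow E_k$.} Then
$G_k\nRightarrow E_k\lor F_k$, since otherwise $G_k\Rightarrow E_k$. Put
$G_{k+1}=G_k$ and $E_{k+1}=E_k\lor F_k$, with the further disjunct $B(c)$ if
$F_k$ is $\forall xB(x)$. From $G_k\Rightarrow E_k\lor F_k\lor B(c)$,
generalization on $c$ and $\qs$ would give $G_k\Rightarrow E_k\lor F_k$, so
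again $G_{k+1}\nRightarrow E_{k+1}$.

Let $\Theta$ be the set of sentences $B$ with $G_k\Rightarrow B$ for some $k$.
The $G_k$ grow stronger and the $E_k$ weaker. So $\Theta$ contains all
sentences derivable from $\Gamma$, is closed under modus ponens, and contains
no $E_k$; in particular $A\notin\Theta$. In Case~1 we have $F_k\in\Theta$. In
Case~2 we have $F_k\Rightarrow E_{k+1}$, and so $F_k\notin\Theta$.
Consequently:
\begin{itemize}
\item[(a)] If $B,C\notin\Theta$, then $B\lor C\notin\Theta$, since
  $B\lor C\Rightarrow E_k$ for large $k$.
\item[(b)] If $\exists xB(x)\in\Theta$, then $B(t)\in\Theta$ for some $t\in U$.
\item[(c)] If $B(t)\in\Theta$ for all $t\in U$, then $\forall xB(x)\in\Theta$.
\end{itemize}

Let $L$ be the Lindenbaum algebra of $\Theta$. Thus $|B|$ is the class of $B$
under equivalence in $\Theta$, and $|B|\le|C|$ iff $B\to C\in\Theta$. As for
any intuitionistic theory, this is a Heyting algebra in which $|B|=1$ iff
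$B\in\Theta$. This gives (1), and with (b) it gives (4). By $\lin$ and (a), $L$
is a chain. In a chain, the largest $d$ with $\min(a,d)\le b$ is $1$ if
$a\le b$ and is $b$ otherwise, so (2) holds.

For (3), the quantifier axioms give
$|\forall xB(x)|\le|B(t)|\le|\exists xB(x)|$. If $|C|\le|B(t)|$ for all $t$,
then $\forall x(C\to B(x))\in\Theta$ by (c), whence $|C|\le|\forall xB(x)|$. If
$|B(t)|\le|C|$ for all $t$, then $\forall x(B(x)\to C)\in\Theta$ by (c), whence
$|\exists xB(x)|\le|C|$.
\end{proof}

\begin{lemma}\label{lem:model}
Suppose $h\colon L\to V$ is strictly increasing, preserves $0$ and $1$, and
preserves those infima and suprema in Lemma~\ref{lem:chain}(3) that are not
attained. Then $\Gamma\nVdash_V A$.
\end{lemma}

\begin{proof}
Take the universe $U$, let each closed term denote itself, and put
$\I(B)=h(|B|)$ for atomic sentences $B$. This equation extends to all sentences
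by induction. For the connectives, the truth functions depend only on the order
and its endpoints. For the quantifiers, an increasing map preserves attained
infima and suprema, and $h$ preserves the others by assumption. So all members
of $\Gamma$ have value $1$, while $\I(A)<1$.
\end{proof}

\subsection{Every neighborhood of $0$ is uncountable}\label{sec:large}

\begin{theorem}\label{thm:large}
If every neighborhood of $0$ in $V$ is uncountable, then $\Gamma\Vdash_V A$
implies $\Gamma\vdash_{\HH}A$.
\end{theorem}

\begin{proof}
Suppose $\Gamma\nvdash_{\HH}A$. Take $L$ from Lemma~\ref{lem:chain} and $h$
from Lemma~\ref{lem:embed}. Then $h$ preserves all infima, and all suprema
other than $1$. A supremum in Lemma~\ref{lem:chain}(3) that equals $1$ is
attained, by Lemma~\ref{lem:chain}(4). So Lemma~\ref{lem:model} applies.
\end{proof}

\subsection{$0$ is isolated}\label{sec:isolated}

\begin{theorem}\label{thm:isolated}
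If $V$ is uncountable and $0$ is isolated in $V$, then $\Gamma\Vdash_V A$
implies $\Gamma\vdash_{\HH_0}A$.
\end{theorem}

\begin{proof}
Argue as before with $\cA=\HH_0$. Now $h$ may also fail to preserve infima
equal to $0$, but those in Lemma~\ref{lem:chain}(3) are attained. Indeed, if
$|B(t)|>0$ for all $t$, then $|\forall x\neg\neg B(x)|=1$. By $\iso$ we get
$|\neg\neg\forall xB(x)|=1$, that is, $|\forall xB(x)|>0$.
\end{proof}

\subsection{$0$ is not isolated but has a countable neighborhood}
\label{sec:small}

\begin{theorem}\label{thm:small}
If $0$ is not isolated in $V$ and $V\cap[0,w]$ is countable for some
$w\in(0,1]$, then $\G_V$ is $\Pi_2$-hard.
\end{theorem}

\begin{proof}
We show that $T^\circ\to\neg\neg\forall zC_e(z)$ is valid iff $W_e$ is
infinite. If $W_e$ is finite, Lemma~\ref{lem:key}(2) gives an interpretation in
which this sentence has value $0$. If $W_e$ is infinite and $\I(T^\circ)=1$,
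then $\I(\forall zC_e(z))\ge w>0$ by Lemma~\ref{lem:key}(1), so the consequent
has value $1$.
\end{proof}

\section{Finite Gödel sets}\label{sec:finite}

\begin{theorem}\label{thm:finite}
If $V$ has $n$ elements, then $\Gamma\Vdash_V A$ implies
$\Gamma\vdash_{\HH_n}A$.
\end{theorem}

\begin{proof}
Suppose $\Gamma\nvdash_{\HH_n}A$, and take $L$ from Lemma~\ref{lem:chain}. If
$L$ had more than $n$ elements, there would be sentences with
$1>|A_1|>\dots>|A_{n-1}|>0$. The corresponding instance of $\fin(n)$ would have
value $|A_1|<1$, contrary to Lemma~\ref{lem:chain}(1). So there is a strictly
increasing $h\colon L\to V$ preserving $0$ and $1$. All infima and suprema of
nonempty subsets of $L$ are attained, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (1)--(3) follow from Lemma~\ref{lem:sound} and
Theorems~\ref{thm:finite}, \ref{thm:isolated} and~\ref{thm:large}. A Gödel set
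that falls under none of them is either countably infinite, or is uncountable
with $0$ not isolated and with a countable neighborhood of $0$. These sets are
covered by Theorems~\ref{thm:countable} and~\ref{thm:small}.
\end{proof}

\section{Conclusion}

The axiomatizable first-order Gödel logics are those of $\HH$, $\HH_0$ and the
$\HH_n$. They are pairwise distinct, by the conditions for the validity of
$\iso$ and $\fin(n)$ found in the proof of Lemma~\ref{lem:sound}. Every other
first-order Gödel logic is $\Pi_2$-hard, so no such logic is $\Sigma_2$. As a
bound for all of them this is optimal, since the logic of
$\{1\}\cup\{1-1/k:k\ge1\}$ is $\Pi_2$-complete~\cite{Hajek05}. For particular
sets the complexity is much higher~\cite{ABF}, and our argument does not
determine it. We have also not treated the further results of~\cite{BPZ} on
fragments of the language.

\end{document}
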